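\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\net}{\mathscr{N}}
\newcommand{\inst}{\mathscr{M}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title{On the capacity and solvability of sum-networks\\ with three sources or three terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a sum-network every terminal demands the sum of the source messages. Shenvi and Dey showed that a connected sum-network with three sources and three terminals has capacity $2/3$ if it contains a certain pair of edges, and is linearly solvable otherwise. We show that the same pair of edges characterizes capacity $2/3$ for three sources and any number of terminals, and for three terminals and any number of sources. In its absence, linear codes achieve the rate $15/22$, however large the network is. We also disprove, for both classes, the conjecture of Rai and Das that every capacity strictly between $0$ and $1$ has the form $k/(k+1)$: the number $8/11$ and every rational in $[5/6,1)$ are capacities. Finally, we show that sum-networks with three unit-rate sources simulate every network coding problem. Hence linear codes are insufficient for them, and their solvability is undecidable.
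\end{abstract}

\begin{IEEEkeywords}
Network coding, function computation, sum-networks, capacity, undecidability
\end{IEEEkeywords}

\section{Introduction}
When intermediate nodes may code, the capacity of a multicast network is given by its min-cuts~\cite{ACLY}. Min-cuts no longer suffice when several terminals want a function of several sources, even if that function is the sum. At unit rate, the difficulty first appears with three sources and three terminals, a case settled by Shenvi and Dey~\cite{SD}. In this paper we keep one of these two numbers equal to three and let the other be arbitrary.

\subsection{Standard definitions and review of known results}
An {\it $ms/nt$ sum-network} is a directed acyclic multigraph with sources $s_1,\dots,s_m$ and $n$ terminals. It is {\it connected} if each source has a path to each terminal. Its {\it reverse network} has all edges reversed and the sources and terminals exchanged.

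Fix a finite field $F$. In a {\it $(k,l)$ code}, $s_i$ holds $x_i\in F^k$, each edge carries an element of $F^l$ computed from the information at its tail, and each terminal recovers $Z=\sum_i x_i$ without error. The edge functions are arbitrary unless the code is called linear. The {\it capacity} is the supremum of $k/l$ over all codes. A network is {\it solvable} over a field, or over a nontrivial finite abelian group, if it has a $(1,1)$ code with that alphabet. A {\it vector linear solution} is a linear $(k,k)$ code.

The following results are the closest to ours.

$\bullet$ A connected network with $\min(m,n)\le2$ is solvable. This fails for $m=n=3$~\cite{RL,RD}.

$\bullet$ A connected network with $\min(m,n)=3$ has capacity at least $2/3$~\cite{RDS}. For $m=n=3$, Shenvi and Dey~\cite[Theorem 1]{SD} characterized equality by a pair of edges, which we call an {\it obstruction}. They proved that all other connected $3s/3t$ networks are linearly solvable.

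$\bullet$ Rai and Das~\cite{RaiDas} constructed $3s/nt$ and $ms/3t$ networks of capacity $k/(k+1)$ for each $k\ge2$. They conjectured that no other value in $(0,1)$ occurs in either class. When both $m$ and $n$ may grow, every rational in $(0,1)$ occurs~\cite{RaiDas2}; see also~\cite{TR}.

$\bullet$ Song, Cai, Yuen and Feng~\cite{SCYF} characterized scalar linear solvability for the ``terminal-separable'' $3s/nt$ networks, and left general $3s/nt$ networks open.

$\bullet$ Rai and Dey~\cite{RD} reduced general network coding to sum-networks. The number of sources in their reduction grows with the instance.

\subsection{Our contribution}
1. We extend the characterization of capacity $2/3$ in~\cite{SD} to all networks with $\min(m,n)=3$. We also prove that there is a gap above $2/3$ which does not shrink with the number of sources or terminals (Theorem~\ref{th:gap}).

2. We disprove both halves of the Rai--Das conjecture, with converses that hold for nonlinear codes. The conjecture already fails between $2/3$ and $3/4$, and capacities are dense in $[5/6,1]$ (Theorem~\ref{th:values}).

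3. We show that the other conclusions of~\cite[Theorem 1]{SD} cannot be extended to arbitrarily many terminals. Linear codes are insufficient for $3s/nt$ networks, and no decidable condition characterizes their solvability (Theorem~\ref{th:univ}).

Section~\ref{sec:not} introduces our terminology. The results are stated in Section~\ref{sec:res} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:con} lists what remains open.

\section{Notations and new definitions}\label{sec:not}
A set of edges {\it disconnects} $(s,t)$ if it meets every path from $s$ to $t$. The next definition restates the six conditions of~\cite[Theorem 1]{SD}.

\begin{definition}
An {\it obstruction} in a connected sum-network is a pair of edges $e_1,e_2$, not on a common path, such that for some three distinct sources $s_1,s_2,s_3$ and three distinct terminals $t_1,t_2,t_3$:
\begin{enumerate}
\item $e_1$ disconnects $(s_1,t_3)$ and $(s_3,t_1)$;
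\item $e_2$ disconnects $(s_2,t_2)$, $(s_2,t_3)$ and $(s_3,t_2)$;
\item $\{e_1,e_2\}$ disconnects $(s_3,t_3)$.
\end{enumerate}
\end{definition}
These conditions are invariant under exchanging $s_i$ with $t_i$. So a network has an obstruction if and only if its reverse has one.

For the rest of this section the network is connected and has three sources, and $\{i,j,h\}=\{1,2,3\}$. Give $s_i$ a virtual incoming edge, also called $x_i$, at which its paths begin. Delete the edges that no source reaches. We use the region decomposition of~\cite{SCYF}, which goes back to~\cite{FS}.

\begin{definition}
Assign a {\it leader} to each edge in topological order. A virtual edge is its own leader. If all edges entering the tail of $e$ have the same leader, then $e$ has that leader too. Otherwise $e$ is its own leader.

A non-virtual leader is reached by two or three sources. It is a {\it pair leader of type $h$} if it is reached by exactly $s_i$ and $s_j$, and a {\it full leader} if it is reached by all three. Virtual edges and pair leaders are called {\it atoms}.
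\end{definition}

For a terminal $v$, let $P(v)$ be the set of leaders of the edges entering $v$. For a non-virtual leader $v$, define $P(v)$ in the same way from the edges entering its tail; then $|P(v)|\ge2$. Put $A(u)=\{u\}$ for an atom $u$, and $A(v)=\bigcup_{u\in P(v)}A(u)$ for a full leader or terminal $v$.

Every path from a source to an edge contains the leader of that edge. Hence every path from a source to $v$ meets both $P(v)$ and $A(v)$.

\begin{definition}
Let $a$ be a pair leader of type $h$. It is {\it $j$-critical} if it disconnects $(s_j,t)$ for some terminal $t$. It is {\it tied} if $A(t)=\{a,x_h\}$ for some terminal $t$, in which case it is both $i$-critical and $j$-critical. It is {\it rigid} if it is $i$-critical and $j$-critical but not tied.

If $a$ is not $j$-critical, its {\it $j$-root} is the earliest pair leader that is not $j$-critical and lies on every path from $s_j$ to $a$. This may be $a$ itself.
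\end{definition}

\begin{observation}\label{ob:root}
If a $j$-root $r$ lies on every path from $s_j$ to a pair leader $a$ reached by $s_j$, then $a$ is not $j$-critical and has $j$-root $r$. Indeed, if $a$ were $j$-critical then $r$ would be too. Also, an edge before $r$ that lies on every path from $s_j$ to $a$ lies on every path from $s_j$ to $r$.
\end{observation}

\begin{definition}
A linear code has {\it profile} $(k;l_2,l_3)$ if the messages have length $k$, pair leaders carry at most $l_2$ symbols, full leaders carry at most $l_3$ symbols, and all other edges copy their leaders.
\end{definition}

We describe examples by naming some edges and listing the {\it inputs} of each named edge and each terminal. An input is a source or a named edge. Each named edge has its own tail and head, and each input is delivered by a separate connecting edge. We may assume that connecting edges deliver their inputs unchanged: this only helps the code, and it is possible whenever $k\le l$. A terminal is denoted by its list of inputs, and an edge and its value are denoted by the same letter.

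\begin{definition}\label{def:ring}
Let $R\ge2$ be even, let $N\in\{1,2\}$, and let $u_r^1,u_r^2$ be positive integers for $r\in\mathbb Z_R$. Put $u_r=u_r^1+u_r^2$ and $y=x_2$. Put $z_r=x_1$ for even $r$ and $z_r=x_3$ for odd $r$. The {\it ring network} has, for each $r\in\mathbb Z_R$:
\begin{enumerate}
\item disjoint sets $U_r^1,U_r^2$ of $u_r^1,u_r^2$ edges, each with inputs $y,z_r$, whose union is denoted by $U_r$;
\item edges $a_{r,1},\dots,a_{r,N}$, each with inputs $U_r$;
\item a terminal $(e,z_{r+1})$ for each $e\in U_r$;
\item a terminal $(a_{r,i},U_{r+1}^j)$ for each $i\le N$ and $j\le2$;
\item if $N=2$, a terminal $(a_{r,1},a_{r,2},x_1,x_3)$.
\end{enumerate}
The {\it double ring} is the case $R=N=2$ with all $u_r^j=1$. It has $14$ terminals.
\end{definition}

\section{Results}\label{sec:res}
We state the three theorems first, and then the lemmas used to prove them.

\begin{theorem}[Characterization of capacity $2/3$, and the gap above it]\label{th:gap}
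Let $\net$ be a connected $ms/nt$ sum-network with $\min(m,n)=3$, and let $F$ be any finite field.

A. The capacity of $\net$ is $2/3$ if and only if $\net$ has an obstruction.

B. If $\net$ has no obstruction, then linear codes achieve the rate
\[
\max\left\{\frac{15}{22},\ \frac{3}{\max(m,n)}\right\}.
\]
\end{theorem}
The second term in Part B equals $1$ for $m=n=3$, and follows from~\cite{SD} by time-sharing. The new content is the first term.

\begin{theorem}[Capacity values]\label{th:values}
Let $\rho=8/11$, or let $\rho$ be a rational number in $[5/6,1)$. There is a $3s/nt$ sum-network such that both it and its reverse have capacity exactly $\rho$ over every finite field. Linear codes achieve this capacity.
\end{theorem}

In the next theorem, a {\it network coding instance} is an acyclic network with independent messages, in which each receiver demands some of the messages. All its messages and edges use one alphabet of size $q\ge2$.

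\begin{theorem}[Three sources are universal]\label{th:univ}
From a network coding instance $\inst$ with $\nu\ge2$ messages, one can construct in polynomial time a connected $3s/nt$ sum-network $\net$ with the following properties.

A. If $\net$ is solvable over an abelian group $G$, then $|G|=q^\nu$ for some integer $q$, and $\inst$ is solvable with $q$ letters.

B. If $\inst$ is solvable with $q$ letters, then $\net$ is solvable over $B^\nu$ for every abelian group $B$ of order $q$.

C. $\net$ has a vector linear solution over $F$ if and only if $\inst$ has one.

Consequently, some $3s/nt$ sum-network is solvable over a finite field but has no vector linear solution over any finite field. Moreover, it is undecidable whether a given $3s/nt$ sum-network is solvable over some finite field.
\end{theorem}

The first three lemmas concern connected $3s/nt$ networks.

\begin{lemma}\label{le:obs}
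Suppose $A(t)=\{a,b\}$ for a terminal $t$, where $a$ has type $h$ and $b$ has type $i$. If $a$ is $j$-critical and $b$ is tied, then $a,b$ form an obstruction.
\end{lemma}

\begin{lemma}\label{le:two}
Every such network has a code of profile $(2;3,2)$ over a finite extension of $F$.
\end{lemma}

\begin{lemma}\label{le:seven}
If there is no obstruction, there is a code of profile $(7;10,14)$ over a finite extension of $F$.
\end{lemma}

\begin{lemma}\label{le:conv}
Suppose that a ring network or its reverse has a $(k,l)$ code, and put $\epsilon=l/k-1$. If $N=1$, then $\epsilon\sum_r(u_r+1)\ge R$. For the double ring, $\epsilon\ge3/8$.
\end{lemma}

\begin{lemma}\label{le:gadget}
Let the messages and all functions below take values in a finite abelian group $G$. Put $y=x_2$ and $s=x_2+x_3$.

(a) Suppose that $a(x_1,y)$ and $b(y,x_3)$ together determine $Z$. Their values can be relabeled uniquely so that $a(x_1,0)=x_1$ and $b(0,x_3)=x_3$. Then $a=x_1+\phi(y)$ and $b=s-\phi(y)$ for a map $\phi$ with $\phi(0)=0$.

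(b) Let $\phi(0)=\psi(0)=0$, and let $f$ be a function of $x_1$ and $s-\phi(y)$. If each of the pairs $(f,s)$ and $(f,s-\psi(y))$ determines $Z$, then $|\im\phi|\,|\im\psi|\le|G|$.
\end{lemma}

\section{Proofs}\label{sec:proofs}
We rely on the following known results.

\begin{lemma}[\cite{RDS,SD}]\label{le:SD}
A connected sum-network with $\min(m,n)=3$ has capacity at least $2/3$. A connected $3s/3t$ network has capacity $2/3$ if it has an obstruction. Otherwise it has a linear $(1,1)$ code over every finite field with more than two elements.
\end{lemma}

\begin{lemma}[\cite{RD}]\label{le:rev}
A sum-network has a linear $(k,l)$ code over $F$ if and only if its reverse has one.
\end{lemma}

\begin{lemma}\label{le:known}
(a) Some network coding instance is solvable with four letters but has no vector linear solution over any finite field~\cite{DFZ}.

(b) Solvability is undecidable for a computable family of network coding instances in which every solvable member is solvable over an alphabet of prime-power size. This is the family that Li~\cite{Li} constructs from the uniform word problem for finite groups.
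\end{lemma}

We design linear codes over the algebraic closure of $F$. A {\it generic} choice is one that satisfies finitely many nonempty Zariski-open conditions, which are identified as they are needed. Our parameter spaces are irreducible, so the conditions can all be met at once. The resulting code is defined over an extension of some finite degree $d$. A linear $(k,l)$ code over that extension is a linear $(dk,dl)$ code over $F$.

\medskip
{\bf Proof of Lemma~\ref{le:obs}:}

Pair leaders of different types do not lie on a common path. Let $t'$ be a terminal that $a$ disconnects from $s_j$, and let $t''$ be a terminal with $A(t'')=\{b,x_i\}$. The source $s_j$ reaches $t'$ only through $a$, reaches $t''$ only through $b$, and reaches $t$ through each of them. So these terminals are distinct. The conditions of an obstruction hold with $(e_1,e_2)=(a,b)$, the sources in the order $s_i,s_h,s_j$, and the terminals in the order $t',t'',t$. \hfill$\blacksquare$

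\medskip
{\bf Proof of Lemma~\ref{le:two}:}

Choose pairwise independent linear functionals $f_a$ on the two-dimensional message space, one for each pair leader $a$. If $a$ has type $h$, let it carry $x_i+x_j$ and $f_a(x_i)$. These also determine $f_a(x_j)$. Let each full leader carry $Z$.

Any two distinct atoms not reached by $s_h$ determine $x_i$ and $x_j$. So every pair leader can be computed.

Let $v$ be a full leader or a terminal. If $P(v)$ contains a full leader, then $v$ receives $Z$. Otherwise $P(v)$ contains all three messages, or a leader of some type $h$ together with $x_h$, or two pair leaders of different types. The first two cases give $Z$ at once. In the last case, $v$ has two independent functionals of the shared message, and so it recovers all three messages. \hfill$\blacksquare$

\medskip
{\bf Proof of Lemma~\ref{le:seven}:}

{\it Step 1: The values of the pair leaders.}
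Write the message space as $V=V_0\oplus V_1\oplus V_2\oplus V_3$, with dimensions $1,2,2,2$. Put $W_h=V_i\oplus V_j$ and $\pi_h(x)=x_h+W_h$, so that $\pi_h$ takes values in the three-dimensional space $V/W_h$. For a subspace $L\subseteq V$, put $\Delta(L)=\{(u,-u):u\in L\}$.

A leader $a$ of type $h$ will carry $(x_i,x_j)$ modulo a four-dimensional subspace $K_a=C_a\oplus D_a$ of $V^2$. This takes $10$ symbols.

To define $C_a$, choose a vector $\mu_{r,j}\in V_i$ for each $j$-root $r$ of type $h$, with different roots getting independent vectors. The space $C_a$ is spanned by
\begin{itemize}
\item $\Delta(V_h)$;
\item the vector $(x_i,x_j)=(0,\mu_{r,j})$, if $a$ is not $j$-critical and has $j$-root $r$;
\item the corresponding vector with $i$ and $j$ exchanged, if $a$ is not $i$-critical.
\end{itemize}

If $a$ is not rigid, put $D_a=\Delta(L_a)$, where $L_a\subseteq V$ is a generic subspace of dimension $4-\dim C_a\le2$.

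For the rigid leaders, fix generic vectors $w^1,w^2,w^3$ in $\{x\in V^3:x_1+x_2+x_3=0\}$. For each $g$, their images under $\pi_g$ form a basis of $V/W_g$. Fix also nonzero vectors $c^g\in V_g\times V_g\times V_g$ whose coordinates sum to zero and whose $g$th coordinate is zero. All three maps $\pi_1,\pi_2,\pi_3$ vanish on each $c^g$. Choose distinct scalars $\lambda_a$. For a rigid $a$ of type $h$, let $D_a$ be spanned by the $(i,j)$-parts of
\[
w^j+\lambda_ac^i\qquad\text{and}\qquad w^i+\lambda_ac^j .
\]

These spaces have two properties.

(P1) If $a$ has type $h$, then each of $\pi_i,\pi_j$ vanishes on $C_a$ and is injective on $D_a$.

(P2) If $a\ne a'$ have the same type, then $K_a\cap K_{a'}=C_a\cap C_{a'}$.

Property (P1) follows from the definitions and genericity. For (P2), let the type be $3$. Suppose first that $a$ is not rigid. The image of $\Delta(V)$ under $(\pi_1,\pi_2)$ has dimension five. The image of $D_a$ is a generic subspace of it of dimension at most two, so it meets the image of $D_{a'}$ trivially. Then (P1) gives (P2).

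Suppose next that both leaders are rigid. Applying $\pi_1$ to a vector in $K_a\cap K_{a'}$ shows that its two expansions have the same coefficients $\theta_1,\theta_2$ of $w^1,w^2$. Subtracting the expansions gives
\[
(\lambda_a-\lambda_{a'})(\theta_1c^2_1,\ \theta_2c^1_2)\in\Delta(V_3).
\]
Since $c^2_1\in V_2$ and $c^1_2\in V_1$ are nonzero, $\theta_1=\theta_2=0$. This proves (P2).

{\it Step 2: Each pair leader can be computed.}
Let $a$ have type $3$, and suppose that all members of $P(a)$ vanish at $(x_1,x_2)$. We must show that $(x_1,x_2)\in K_a$. This is clear if $P(a)$ consists of the two virtual edges.

Otherwise, since $|P(a)|\ge2$, (P1) and (P2) give $(x_1,x_2)\in C_b$ for every pair leader $b\in P(a)$. There is then a unique decomposition
\[
(x_1,x_2)=(u,-u)+(0,\mu)+(\mu',0),\qquad u\in V_3,\ \mu\in V_1,\ \mu'\in V_2 .
\]
If $\mu\ne0$, then the virtual edge $x_2$ is not in $P(a)$, and all pair leaders in $P(a)$ have the same $2$-root $r$, with $\mu$ a multiple of $\mu_{r,2}$. Thus $r$ lies on every path from $s_2$ to $a$. Observation~\ref{ob:root} gives $(0,\mu)\in C_a$. Similarly $(\mu',0)\in C_a$, as required.

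{\it Step 3: For each terminal $t$, the atoms in $A(t)$ determine $Z$.}
Suppose that they all vanish at $x\in V^3$. We show that $x_1+x_2+x_3=0$. Call a pair leader $a\in A(t)$ {\it active} if the corresponding part of $x$ is not in $C_a$. By (P1), for either source $s_g$ reaching $a$,
\begin{equation}\label{eq:active}
a\text{ is active}\iff\pi_g(x)\ne0 .
\end{equation}

{\it Case 1: No leader is active.}
Then $x_g\in W_g$ for every $g$, so $Z$ has no $V_0$-component. By symmetry it suffices to treat its $V_3$-component, to which $x_3$ contributes nothing. If $A(t)$ contains a leader $a$ of type $3$, the $V_3$-components of $x_1$ and $x_2$ cancel by the definition of $C_a$.

Suppose that it contains no such leader. If $x_1$ had a nonzero $V_3$-component, then all atoms in $A(t)$ reached by $s_1$ would be leaders of type $2$ with a common $1$-root. That root would disconnect $(s_1,t)$, although it is not $1$-critical. So the $V_3$-component of $x_1$ is zero, and likewise that of $x_2$.

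{\it Case 2: Some leader $a$, say of type $3$, is active.}
By (P1) and (P2), $A(t)$ contains neither $x_1$, nor $x_2$, nor another leader of type $3$. If $A(t)=\{a,x_3\}$, then $a$ is tied, so $K_a\subseteq\Delta(V)$ and $Z=0$.

Otherwise $A(t)$ contains another pair leader. Any two pair leaders share a source, so by (\ref{eq:active}) all pair leaders in $A(t)$ are active. Hence $A(t)$ consists of two or three active leaders of distinct types. For any two of them, $b$ and $b'$, sharing the source $s_g$,
\begin{equation}\label{eq:meet}
0\ne\pi_g(x)\in\pi_g(D_b)\cap\pi_g(D_{b'}).
\end{equation}
A generic line in a three-dimensional space meets a given proper subspace trivially. So (\ref{eq:meet}) forces $\dim D_b=2$ for all $b\in A(t)$. That is, each member of $A(t)$ is tied or rigid.

{\it Case 2.1: Two members are rigid.}
After relabeling, they are $a$ of type $3$ and $b$ of type $1$. Then $\pi_2(D_a)\cap\pi_2(D_b)$ is spanned by $\pi_2(w^2)$. Write $\pi_2(x)=\theta\pi_2(w^2)$ and put
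\[
x'=x-\theta(w^2+\lambda_ac^1+\lambda_bc^3).
\]
Then $(x'_1,x'_2)\in\Delta(V_3)$ and $(x'_2,x'_3)\in\Delta(V_1)$, so $x'=0$. Thus the coordinates of $x$ sum to zero.

{\it Case 2.2: At most one member is rigid.}
Some member is tied, so Lemma~\ref{le:obs} gives $|A(t)|=3$. After relabeling, the members are $a,b,b'$, of types $3,1,2$, with $a$ tied. Let $H$ and $H'$ be the preimages in $V$ of $\pi_2(D_b)$ and $\pi_1(D_{b'})$. These are hyperplanes containing $W_2$ and $W_1$ respectively. They could coincide only by being $V_1\oplus V_2\oplus V_3$, which genericity excludes. So $H\cap H'$ has codimension two and meets the generic plane $L_a$ trivially.

However, by (\ref{eq:meet}), the $D_a$-component $(u,-u)$ of $(x_1,x_2)$ satisfies $0\ne u\in L_a\cap H\cap H'$. Hence this case does not occur.

{\it Step 4: The full leaders.}
For a leader or terminal $v$, let $S_v\subseteq(V^3)^*$ be the span of the functionals carried by the atoms in $A(v)$. Thus $7\le\dim S_v\le21$. Call a full leader {\it complete} if $S_v$ contains the coordinates of $Z$. A complete leader carries $Z$. Any other full leader carries a generic subspace $T_v\subseteq S_v$ of dimension $\min(14,\dim S_v)$. For an atom put $T_v=S_v$.

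If $T$ is a fixed subspace of dimension at least $7$, then $(S_v+T)/T$ has dimension at most $14$, so generically $T_v+T=S_v+T$. Applying this twice gives $T_u+T_v=S_u+S_v$ for any two distinct leaders that are not complete.

Now let $v$ be a full leader or a terminal. If $P(v)$ contains a complete leader, then $v$ receives $Z$, which is all that it needs. If $P(v)$ contains no complete leader and $|P(v)|\ge2$, then $v$ receives all of $S_v$. This lets a leader compute its value, and lets a terminal decode by Step 3. Finally, if $P(v)=\{u\}$, then $v$ is a terminal and $u$ is complete by Step 3. \hfill$\blacksquare$

\medskip
{\bf Proof of Lemma~\ref{le:conv}:}

Take the messages independent and uniform, and normalize each to have entropy $1$. Every edge then has entropy at most $1+\epsilon$.

\begin{observation}\label{ob:cut}
Suppose that a set $T$ of messages reaches some terminal only through an edge set $E$. Suppose also that $E$ is a function of $T$ and of a variable $W$ that depends only on the other messages. Then $(E,W)$ determines the sum of the messages in $T$.
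\end{observation}
To see this, take two assignments with the same $(E,W)$, and change the second outside $T$ so that it agrees there with the first. The terminal sees the same inputs under both, so the two sums are equal.

{\it Part 1: The ring network.}
For a collection $S$ of variables, put $d(S)=2-H(S\mid Z)\ge0$. If $S$ depends on only two messages, it is independent of $Z$, and $d(S)=2-H(S)$. If $T$ is a function of $(S,Z)$ and also of $(S',Z)$, submodularity gives
\begin{equation}\label{eq:sub}
d(S)+d(S')\le d(S,S')+d(T).
\end{equation}

By Observation~\ref{ob:cut}, each edge in $U_r$ determines $y+z_r$. So any $u$ of these edges have joint entropy at most $1+u\epsilon$, and each of them together with $Z$ determines $z_{r+1}$. Put $\gamma_r=d(U_r)$, and let $a=a_{r,i}$. Since $(a,U_{r+1}^j)$ determines $Z$,
\[
d(a,U_{r+1}^j)=3-H(a,U_{r+1}^j)\ge d(a)-u_{r+1}^j\epsilon .
\]
Using $d(U_r,z_r)=0$, two applications of (\ref{eq:sub}) give
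\begin{align*}
d(a,z_r)+\gamma_r&\le d(a),\\
d(a,U_{r+1}^1)+d(a,U_{r+1}^2)&\le d(a,U_{r+1})+d(a,z_r).
\end{align*}
Combining these inequalities with $d(a)\ge1-\epsilon$, we obtain
\begin{equation}\label{eq:step}
d(a_{r,i},U_{r+1})\ge\gamma_r+1-(u_{r+1}+1)\epsilon .
\end{equation}
The left side is at most $\gamma_{r+1}$. Summing over $r$ proves the bound for $N=1$.

In the double ring, $(a_{r,1},a_{r,2},z_r)$ determines $y$ by Observation~\ref{ob:cut}. So $d(a_{r,1},a_{r,2},U_{r+1})=0$, and (\ref{eq:sub}) and (\ref{eq:step}) give
\[
\gamma_{r+1}\ge d(a_{r,1},U_{r+1})+d(a_{r,2},U_{r+1})\ge2\gamma_r+2-6\epsilon .
\]
Summing over $r$ and using $\gamma_r\ge1-2\epsilon$ yields $\epsilon\ge3/8$.

{\it Part 2: The reverse network.}
Lemma~\ref{le:rev} covers only linear codes, so we need a separate argument. The terminals in items 3, 4 and 5 of Definition~\ref{def:ring} become sources. Call their messages $Q_e$, $X_{r,i}^j$ and $Y_r$ respectively, with $Y_r=0$ if $N=1$. An omitted index denotes the tuple over all its values. The reverse network has the following form.
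\begin{itemize}
\item The edge $a_{r,i}$ is a function of $X_{r,i}^1$, $X_{r,i}^2$ and $Y_r$.
\item An edge $e\in U_r^j$ is a function of $Q_e$, $X_{r-1}^j$ and $a_r$.
\item The terminal $\tau$ that replaces the source of $y$ sees all the sets $U_r$.
\item The terminal $\tau_r$ that replaces the source of $z_r$ sees $Y$, the sets $U_{r'}$ with $r'\equiv r\pmod2$, and the messages $Q_e$ of the edges in the remaining sets $U_{r'}$.
\end{itemize}

Put $M_r^j=\sum_{e\in U_r^j}Q_e+\sum_iX_{r-1,i}^j$. These variables are uniform, mutually independent, and independent of $(X,Y)$. Also $Z=\sum_{r,j}M_r^j+\sum_rY_r$. Applying Observation~\ref{ob:cut} at $\tau_r$ gives four facts.

(F1) $(U_r,X,Y)$ determines $Q_e$ for every $e\in U_r$.

(F2) $(U_r^j,a_r)$ determines $M_r^j$.

(F3) $(U_r,Y_r)$ determines $M_r^1+M_r^2+\sum_{i,j}X_{r,i}^j$.

(F4) $(a_{r,i},Y_r,X_{r,i}^1)$ determines $X_{r,i}^2$.

Let $\kappa_r=I(U_r;X\mid a,Y,M)\ge0$, where $a$ now denotes the tuple of all $a_{r,i}$. By (F1), $H(U_r\mid X,Y,M)=u_r-2$. Hence
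\begin{equation}\label{eq:kappa}
H(U_r\mid a_r,a_{r-1},Y_{r-1},M_r)=H(U_r\mid a,Y,M)=\kappa_r+u_r-2 .
\end{equation}
For the first equality, note that $U_r$ is a function of $a_r$ and $J_r=(X_{r-1},(Q_e)_{e\in U_r})$. Given $(a_{r-1},Y_{r-1},M_r)$, the tuple $J_r$ is independent of all other messages. So conditioning further on any functions of those messages leaves the entropy in (\ref{eq:kappa}) unchanged.

\begin{claim}\label{cl:one}
$H(a_{r,i}\mid Y_r)\ge2-u_r\epsilon+\kappa_r-\kappa_{r+1}$.
\end{claim}
{\it Proof:} Put $\xi=X_{r,i}^1$. Let $\xi'$ be $X_{r,3-i}$ if $N=2$, and empty otherwise. Define
\[
\delta=H(\xi\mid U_{r+1}^1,M_{r+1}^1,a_{r+1},\xi').
\]
By (F4) and independence,
\[
2-H(a_{r,i}\mid Y_r)=H(\xi\mid a,Y,M,\xi')\le I(\xi;U_{r+1}\mid a,Y,M,\xi')+\delta\le\kappa_{r+1}+\delta .
\]
It remains to prove $\delta\le u_r\epsilon-\kappa_r$.

Let $\Omega_0$ consist of $a_{r-1}$ and all messages except $\xi$, those in $J_r$, and the $Q_e$ with $e\in U_{r+1}^1$. Put $\Omega=(\Omega_0,U_{r+1}^1,M_{r+1}^1)$. The tuple $\Omega_0$ determines $(a_{r+1},\xi')$, also when $R=2$, and is independent of $(\xi,(Q_e)_{e\in U_{r+1}^1})$. Therefore $H(\xi\mid\Omega)=\delta$. Moreover $M_r$ is independent of $(\Omega,\xi)$, and $\Omega$ determines $U_{r'}$ and $M_{r'}$ for all $r'\ne r$.

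From $(U_r,\Omega)$, the decoder at $\tau$ gives $Z$, and hence $M_r^1+M_r^2$. Then (F3) gives $\xi$, and hence $a_r$. Finally (F2) gives $M_r$. So by (\ref{eq:kappa}),
\[
u_r(1+\epsilon)\ge H(U_r\mid\Omega)=\delta+2+H(U_r\mid\Omega,\xi,M_r)=\delta+\kappa_r+u_r .
\]
This proves the claim.

Since $H(a_{r,i}\mid Y_r)\le1+\epsilon$, summing Claim~\ref{cl:one} over $r$ proves the bound for $N=1$.

\begin{claim}\label{cl:two}
In the reverse of the double ring, $H(Y_r\mid a_r)\le2\epsilon-\kappa_{r+1}$.
\end{claim}
{\it Proof:} Let $\Omega'$ consist of $a_r$ and all messages except $Y_r$ and those in $J_{r+1}$. It determines $a_{r+1}$, $U_r$ and $M_r$. From $(U_{r+1},\Omega')$ we obtain $M_{r+1}$ by (F2) and $Z$ by the decoder at $\tau$, and hence $Y_r$. So by (\ref{eq:kappa}),
\[
2+2\epsilon\ge H(U_{r+1}\mid\Omega')=H(Y_r\mid a_r)+2+\kappa_{r+1},
\]
which proves the claim.

The edges $a_{r,1}$ and $a_{r,2}$ are independent given $Y_r$. The two claims therefore give
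\[
2+2\epsilon\ge I(a_r;Y_r)+\sum_iH(a_{r,i}\mid Y_r)\ge5-6\epsilon+2\kappa_r-\kappa_{r+1}.
\]
Summing over $r$ and using $\kappa_r\ge0$ yields $\epsilon\ge3/8$. \hfill$\blacksquare$

\medskip
{\bf Proof of Lemma~\ref{le:gadget}:}

(a) The maps $a(\cdot,0)$ and $b(0,\cdot)$ are injective, hence bijective, which gives the relabeling. Taking $y=0$ shows that the decoder is then addition. So $a(x_1,y)-x_1=s-b(y,x_3)$. The left side does not involve $x_3$ and the right side does not involve $x_1$, so both depend on $y$ alone.

(b) Use $(x_1,s,y)$ as coordinates. Fix the second input of either decoder. Since $x_1$ is still free, the map $f\mapsto Z$ is onto $G$, and so it is a bijection. The first decoder thus shows that $f=g(x_1,s)$ with $g$ injective in $x_1$. The second shows that $f$ is a function of $(Z,s-\psi(y))$.

Compare the point $(x_1,s,y)$ with $(x_1,s-\phi(y),0)$ and with $(x_1+\psi(y),s-\psi(y),0)$. We find that $g$ is invariant under translation by $(0,\phi(y))$ and by $(\psi(y),-\psi(y))$. Let $G_\phi$ and $G_\psi$ be the subgroups generated by the two images. If $u\in G_\phi\cap G_\psi$, then $g$ is invariant under $(u,0)$, so $u=0$. Hence $|G_\phi|\,|G_\psi|\le|G|$. \hfill$\blacksquare$

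\medskip
{\bf Proof of Theorem~\ref{th:gap}:}

Suppose that there is an obstruction. Set the messages outside its three sources to zero, and ignore the other terminals. Lemma~\ref{le:SD} shows that the capacity is at most $2/3$, and hence equal to $2/3$.

Suppose that there is none. By Lemma~\ref{le:rev} we may assume $m=3$. Over a common extension field, run one copy of the code of Lemma~\ref{le:seven} and four copies of the code of Lemma~\ref{le:two}. The combined profile is
\[
(7;10,14)+4\,(2;3,2)=(15;22,22),
\]
so the rate $15/22$ is achieved.

For the rate $3/n$ we use time-sharing as in~\cite{RDS}. Regard each message as a polynomial of degree less than $3$ over a large extension field, and fix $n$ distinct points. In round $r\in\mathbb Z_n$, use Lemma~\ref{le:SD} to deliver the value of $Z$ at the $r$th point to $t_r,t_{r+1},t_{r+2}$. Each terminal learns three values and interpolates. This proves Part B and completes Part A. \hfill$\blacksquare$

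\medskip
{\bf Proof of Theorem~\ref{th:values}:}

By Lemmas~\ref{le:conv} and~\ref{le:rev}, it suffices to give linear codes on ring networks that meet the bounds of Lemma~\ref{le:conv}.

Let $\dim V=k$, and let $p$ be a positive integer. Suppose that for each $r$ we have subspaces $L_r^1,L_r^2$ and $P_{r,1},\dots,P_{r,N}$ of $V$. Put $G_r=L_r^1\cap L_r^2$ and $g_r=\dim G_r$, and assume that
\begin{equation}\label{eq:config}
\codim L_r^j=u_r^jp,\qquad\codim P_{r,i}=p+g_{r-1},\qquad\codim(P_{r,i}+L_r^j)=g_{r-1}.
\end{equation}
If $N=2$, assume also that $P_{r,1}\cap P_{r,2}=0$. For each $r$, apply a separate generic automorphism of $V$ to all subspaces with index $r$. By (\ref{eq:config}), we then have $G_r\cap(P_{r+1,i}+L_{r+1}^j)=0$.

These data give a $(k,k+p)$ code. Each edge in $U_r^j$ carries $y+z_r$ and $p$ functionals of $y$, chosen so that the functionals in $U_r^j$ have common kernel $L_r^j$. The edge $a_{r,i}$ carries $(z_r,y)$ modulo
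\[
\{(v,-v+w):v\in G_r,\ w\in P_{r+1,i}\}.
\]
This subspace has dimension $k-p$, so the edge needs $k+p$ symbols. It contains $\Delta(G_r)$, the kernel of $U_r$, so the edge can be computed.

The terminals $(e,z_{r+1})$ decode by addition. If the inputs of $(a_{r,i},U_{r+1}^j)$ vanish, then $Z=z_r\in G_r\cap(P_{r+1,i}+L_{r+1}^j)=0$. If the inputs of $(a_{r,1},a_{r,2},x_1,x_3)$ vanish, then $Z=y\in P_{r+1,1}\cap P_{r+1,2}=0$. So every terminal decodes. It remains to construct the subspaces.

{\it Case 1: $\rho=8/11$.}
Use the double ring with $k=8$ and $p=3$. For a basis $b_1,\dots,b_8$ of $V$ and each $r$, take
\begin{align*}
L_r^1&=\langle b_1,b_2,b_3,b_4,b_5\rangle,& P_{r,1}&=\langle b_1,b_3,b_6\rangle,\\
L_r^2&=\langle b_1,b_2,b_6,b_7,b_8\rangle,& P_{r,2}&=\langle b_2,b_4,b_7\rangle .
\end{align*}
All the conditions hold, with $g_r=2$.

{\it Case 2: $5/6\le\rho<1$.}
Write $\rho=k/(k+p)$ with $p$ even, so that $k\ge5p$. Take $N=1$, $R=p$, and
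\[
u_r=\lfloor rk/p\rfloor-\lfloor(r-1)k/p\rfloor-1,\qquad g_r=p+(rk\bmod p).
\]
Both sequences have period $p$. Since $u_r\ge4$, we can choose $u_r^1,u_r^2\ge2$. We have $\sum_r(u_r+1)=k$, so Lemma~\ref{le:conv} bounds the rate by $\rho$.

Put $g=g_{r-1}$. Then $p\le g<2p$ and $g_r-g=k-(u_r+1)p$. So the six integers
\[
g_r,\quad u_r^2p-g,\quad u_r^1p-g,\quad p,\quad p,\quad g-p
\]
are nonnegative and sum to $k$. Decompose $V=E_0\oplus E_1\oplus E_2\oplus E_1'\oplus E_2'\oplus E_3$ with these dimensions. The subspaces $L_r^j=E_0\oplus E_j\oplus E_j'$ and $P_{r,1}=E_0\oplus E_1\oplus E_2$ satisfy (\ref{eq:config}), with $G_r=E_0$. \hfill$\blacksquare$

\medskip
{\bf Proof of Theorem~\ref{th:univ}:}

{\it Construction.}
Introduce a variable for each message $M_1,\dots,M_\nu$ and for each edge of $\inst$, and call these variables {\it small}. Introduce further variables $N_1,\dots,N_\nu$ and $I$. We write $v\leftarrow S$ for the requirement that $v$ be a function of the variables in $S$. The requirements are:
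\begin{itemize}
\item one for each encoding and each decoding constraint of $\inst$;
\item $M_j\leftarrow\{N_i\}$ for all $j\ne i$;
\item $I\leftarrow\{M_1,\dots,M_\nu\}$.
\end{itemize}
The network $\net$ consists of:
\begin{enumerate}
\item an edge $b_0$ with inputs $x_2,x_3$, and a terminal $(x_1,b_0)$;
\item for each variable $v$, an edge $a_v$ with inputs $x_1,x_2$, an edge $b_v$ with inputs $x_2,x_3$, and a terminal $(a_v,b_v)$;
\item a terminal $(a_I,x_3)$;
\item for each requirement $v\leftarrow S$, a new edge $e$ with inputs $b_0$ and $(b_w)_{w\in S}$, and a terminal $(a_v,e)$;
\item for each small $v$ and each $i$, a new edge $f$ with inputs $x_1,b_v$, and terminals $(f,b_0)$ and $(f,b_{N_i})$.
\end{enumerate}
As before, put $y=x_2$ and $s=x_2+x_3$.

{\it Part A.}
Take a solution over $G$. By Lemma~\ref{le:gadget}(a), after relabeling we have
\begin{equation}\label{eq:normal}
b_0=s,\qquad a_v=x_1+\phi_v(y),\qquad b_v=s-\phi_v(y),\qquad\phi_I(y)=y .
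\end{equation}
The same lemma shows that the edge $e$ in item 4 carries $s-\phi_v(y)$, up to relabeling. Setting $s=0$, we see that $\phi_v$ is a function of $(\phi_w)_{w\in S}$. So the maps $\phi_v$ meet all the requirements. By Lemma~\ref{le:gadget}(b),
\begin{equation}\label{eq:size}
|\im\phi_v|\,|\im\phi_{N_i}|\le|G|\qquad\text{for all small $v$ and all $i$.}
\end{equation}

The pair $(\phi_{M_i},\phi_{N_i})$ determines all the $\phi_{M_j}$, and hence $y$. By (\ref{eq:size}), it is a bijection from $G$ onto the product of its two images. Thus, for uniform $y$, each $\phi_{M_i}(y)$ is independent of the tuple of the other $\phi_{M_j}(y)$. It follows that $(\phi_{M_1},\dots,\phi_{M_\nu})$ is a bijection from $G$ onto $\prod_i\im\phi_{M_i}$.

Moreover, (\ref{eq:size}) now reads $|\im\phi_v|\le|\im\phi_{M_i}|$. So all message variables take the same number $q$ of values, $|G|=q^\nu$, and each edge variable takes at most $q$ values. This is a solution of $\inst$.

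{\it Part B.}
Take a solution of $\inst$ with alphabet $B$, and regard $y\in B^\nu$ as its tuple of messages. For small $v$, let $\phi_v(y)$ have the value of $v$ in its first coordinate and zero elsewhere. Put $\phi_{N_i}(y)=(0,(y_j)_{j\ne i})$. Use the values in (\ref{eq:normal}). The edge $e$ in item 4 recovers each $\phi_w(y)=b_0-b_w$ and sends $s-\phi_v(y)$.

Let $\Pi$ be the endomorphism of $B^\nu$ that sets the first coordinate to zero. The edge $f$ in item 5 sends $x_1+\Pi b_v=x_1+\Pi s$. Its two terminals decode because
\[
f+(1-\Pi)b_0=f+(1-\Pi)b_{N_i}=Z .
\]
All other terminals add their two inputs.

{\it Part C.}
The construction in Part B preserves linearity. If the solution in Part A is linear, then so are the relabelings and the maps $\phi_v$. Their images are subspaces, and a functional dependence between linear maps can be realized linearly. So the resulting solution of $\inst$ is vector linear.

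Finally, when $q$ is a prime power, $(F_q)^\nu$ is the additive group of a field. The two stated consequences therefore follow from Parts A--C and Lemma~\ref{le:known}. \hfill$\blacksquare$

\section{Conclusion}\label{sec:con}
For connected sum-networks with three sources or three terminals, the obstruction of Shenvi and Dey is the only cause of capacity $2/3$, and this value is isolated. Near $1$ the behavior is different: capacities are dense, and for three sources solvability is undecidable.

We have not determined the exact width of the gap. By Theorems~\ref{th:gap} and~\ref{th:values}, the infimum of the capacities above $2/3$ lies between $15/22$ and $16/22$, and we do not claim that either end is optimal. It also remains open how far below $5/6$ the capacities are dense. For three terminals, Part C of Theorem~\ref{th:univ} carries over by reversal, but we have not proved its nonlinear counterpart.

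\end{document}
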